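\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,paralist,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem*{dfnintro}{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title[The dense region without positivity]{Scattering diagrams: \\ the dense region without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

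\begin{abstract}
We show that the set of rays produced by scattering two polynomials depends only on their degrees, for arbitrary coefficients in an arbitrary field. Over $\CC$, every ray of the dense region still occurs for products of positive real powers of polynomials. We also determine all rays for $(1+x)^\mu$ and $(1+y)^\nu$ when $\mu,\nu$ are complex and not both rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A scattering diagram \cite{KS1,GPS} records what happens when a product of automorphisms of a formal torus is reordered. The basic case starts from two lines with functions $f_1(x)$ and $f_2(y)$. It produces, for each primitive $(a,b)\in\ZZ_{>0}^2$, a power series $f_{(a,b)}$ in $t=x^ay^b$, which in characteristic zero we write as
\[ f_{(a,b)}=\prod_{k>0}(1+t^k)^{c_{ka,kb}}. \]
These series count curves \cite{GPS} and quiver representations \cite{Rei}, and they govern ordinary and generalized cluster algebras of rank $2$ \cite{GHKK,BLM}. The first question about them is which ones differ from $1$.

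\begin{dfnintro}
For real $\mu,\nu>0$ put
\[ q(a,b)=\frac{a^2}{\mu}-ab+\frac{b^2}{\nu}. \]
The \emph{dense region} $\Phi^{\mu,\nu}$ is the cone $q<0$ in the first quadrant. For integers $\mu,\nu$, the \emph{$(\mu,\nu)$-mutations} send $(a,b)$ to $(\mu b-a,b)$ and to $(a,\nu a-b)$.
\end{dfnintro}

The \emph{standard diagram} $\mathfrak D^{\mu,\nu}$ has $f_1=(1+x)^\mu$ and $f_2=(1+y)^\nu$. We denote its functions and coefficients by $f^{\mu,\nu}_{(a,b)}$ and $c^{\mu,\nu}_{a,b}$. For positive integers $\mu,\nu$, Gr\"afnitz and Luo \cite[Theorem 1]{GL} proved that all coefficients in $\Phi^{\mu,\nu}$ are non-zero, and that the rays with $q>0$ are the mutations of the initial rays. In the dense region they exhibit one contribution to each coefficient and use positivity to exclude cancellation. We show that the description of the rays needs no positivity.

\begin{thmintro}\label{thm:poly}
Let $f_1,f_2$ be polynomials of degrees $\mu,\nu\geq1$ with constant term $1$, over any field. Let $(a,b)\in\ZZ^2_{>0}$ be primitive.
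\begin{compactenum}[(a)]
\item If $q(a,b)<0$, then no positive power of $f_{(a,b)}$ is a rational function.
\item If $q(a,b)=0$, then $f_{(a,b)}$ is not a polynomial.
\item If $q(a,b)>0$, then $f_{(a,b)}$ is a polynomial in $t$ of degree exactly $c_{a,b}^{\mu,\nu}$.
\end{compactenum}
In particular, $f_{(a,b)}\neq1$ if and only if $q(a,b)\le0$ or $(a,b)$ arises from $(1,0)$ or $(0,1)$ by $(\mu,\nu)$-mutations.
\end{thmintro}

In the dense region the multiplicities need not be integers either. Consider finite products
\begin{equation}\label{eq:f}
f_1=\prod_m(1+\sigma_mx)^{\mu_m},\qquad f_2=\prod_n(1+\tau_ny)^{\nu_n},\qquad \mu=\sum_m\mu_m,\qquad \nu=\sum_n\nu_n .
\end{equation}

\begin{thmintro}\label{thm:real}
Let $\sigma_m,\tau_n\in\CC^*$, and let $\mu_m,\nu_n$ be positive real numbers. If $(a,b)\in\Phi^{\mu,\nu}$ is primitive, then $f_{(a,b)}$ is not a finite product of complex powers of polynomials. In particular, $c_{ka,kb}\neq0$ for infinitely many $k$.
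\end{thmintro}

\begin{remintro}
The standard diagram with $\mu=\nu$ was treated by Gross and Pandharipande \cite[\S4.7]{GP}. After \cite{GL}, Burcroff, Lee and Mou \cite[Appendix B]{BLM} extended non-vanishing in the dense region to initial polynomials with positive coefficients. This is the closest result to ours that we know. In another direction, Okada \cite{Oka1} proved exponential growth of the primitive coefficients for $\mu=\nu\geq 3$.

Theorems \ref{thm:poly} and \ref{thm:real} concern whole ray functions, whereas \cite{GL} and \cite{BLM} treat each coefficient. This difference is unavoidable, because single coefficients do cancel. For example $c_{1,1}=f_1'(0)f_2'(0)$ vanishes for $f_1=(1+x)^2(1-2x)$.
\end{remintro}

For the standard diagram we can allow complex exponents.

\begin{thmintro}\label{thm:complex}
Let $(\mu,\nu)\in\CC^2\setminus\QQ^2$ and let $(a,b)\in\ZZ_{>0}^2$ be primitive. Then $f^{\mu,\nu}_{(a,b)}=1$ if and only if
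\begin{equation}\label{eq:lines}
\mu\in\ZZ,\ \ 0\le\mu<a/b\qquad\text{or}\qquad\nu\in\ZZ,\ \ 0\le\nu<b/a .
\end{equation}
\end{thmintro}

Thus every rational ray of the first quadrant occurs when $\mu$ and $\nu$ are both irrational. The coefficients of $\mathfrak D^{\mu,\nu}$ are polynomials in $\mu,\nu$ \cite[Theorem 2]{GL}, and we obtain their common zeros along a ray up to a finite set.

\begin{corintro}\label{cor:zeros}
The common zero set in $\CC^2$ of the polynomials $c^{\mu,\nu}_{ka,kb}$, $k>0$, consists of the lines \eqref{eq:lines} and finitely many rational points. It contains no point with $\mu,\nu>0$ and $(a,b)\in\Phi^{\mu,\nu}$.
\end{corintro}

\begin{remintro}
One might hope that the set of rays depends only on the degrees for arbitrary power series, a non-polynomial having degree $\infty$. This is false. For every integer $n\geq1$ the diagram $\mathfrak D^{n/(n+1),-n}$ has no ray of slope strictly between $1$ and $1+\frac1n$ (Proposition \ref{prop:hole}). These examples also show that the points in Corollary \ref{cor:zeros} need not be integral. We do not classify these points.
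\end{remintro}

We describe one ray by finitely many equations (\S\ref{S:prelim}) and study them with a non-archimedean absolute value. A conservation law then locates the poles of $tf_{(a,b)}^{ab}$ according to the sign of $q(a,b)$ (\S\ref{S:dense}). For irrational exponents the equations are transcendental, and we use Ax's theorem \cite{Ax} (\S\ref{S:irr}). Applications are given in \S\ref{S:app}.

Several ideas have precedents. The equations are a formal version of the Riemann--Hilbert approach to wall-crossing \cite{GMN}. The use of a place at infinity follows Monsky's proof of the one-variable theorem of Duistermaat and van der Kallen on constant terms of powers of a Laurent polynomial \cite{DK,ES}. The conserved quantity is an analogue of the angular momentum of broken lines in \cite{CGM}. Algebraicity of $f_{(a,b)}$ appears as a by-product, and we claim no novelty for it; compare \cite{KS2,Oka2}.

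\section{Preliminaries}\label{S:prelim}

\subsection{Scattering diagrams}

Let $\Bbbk$ be a field and let $G$ be the multiplicative group of series in $\Bbbk\ps{x,y}$ with constant term $1$. The formal maps $(x,y)\mapsto(xg_1,yg_2)$ with $g_1,g_2\in G$ form a group under composition. For primitive $(a,b)\in\ZZ_{\ge0}^2$ and $f\in1+t\Bbbk\ps t$ put
\[ \theta_{(a,b),f}(x,y)=\bigl(x\,f(x^ay^b)^{-b},\ y\,f(x^ay^b)^a\bigr). \]

\begin{dfn}
The \emph{ray functions} $f_{(a,b)}$ of $f_1,f_2$ are defined by
\begin{equation}\label{eq:scat}
\theta_{(0,1),f_2}\circ\theta_{(1,0),f_1}=\theta_{(1,0),f_1}\circ\dots\circ\theta_{(a,b),f_{(a,b)}}\circ\dots\circ\theta_{(0,1),f_2},
\end{equation}
where the slopes $b/a$ increase from left to right.
\end{dfn}

In characteristic zero this factorization exists and is unique \cite{KS1}, \cite[Theorem 1.4]{GPS}. The Taylor coefficients of $f_{(a,b)}$ are universal polynomials over $\ZZ$ in those of $f_1,f_2$, see \cite[Theorem 1.1]{BLM}. This defines $f_{(a,b)}$ over every field, and \eqref{eq:scat} remains valid.

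The next two known results are needed only for the rays with $q>0$. In both, $\mu,\nu$ are positive integers and $(a,b)$ is primitive.

\begin{prop}[{\cite[Proposition C.13]{GHKK}}]\label{prop:pos}
Let $f_1=\prod_{m=1}^\mu(1+\sigma_mx)$ and $f_2=\prod_{n=1}^\nu(1+\tau_ny)$ with indeterminates $\sigma_m,\tau_n$. Then $f_{(a,b)}$ is a product of factors $1+\sigma^{\mathbf P_1}\tau^{\mathbf P_2}t^k$ with non-negative integer exponents, where $\sigma^{\mathbf P_1}$ and $\tau^{\mathbf P_2}$ are monomials of degrees $ka$ and $kb$.
\end{prop}

\begin{prop}[{\cite[Theorem 1(b)]{GL}}, see also \cite{GP}]\label{prop:out}
Suppose $q(a,b)>0$. Then $c_{ka,kb}^{\mu,\nu}=0$ for $k>1$, and $c_{a,b}^{\mu,\nu}\neq0$ exactly when $(a,b)$ arises from $(1,0)$ or $(0,1)$ by $(\mu,\nu)$-mutations.
\end{prop}

\subsection{Isolating a ray}

From now on we fix a primitive $(a,b)\in\ZZ_{>0}^2$ and write $t=x^ay^b$. Give $x^iy^j$ the \emph{weight} $bi-aj$. Let $G_+,G_0,G_-\subset G$ consist of the series whose non-constant terms all have positive, zero or negative weight, respectively. Induction on the total degree gives $G=G_+\times G_0\times G_-$.

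\begin{lem}\label{lem:ray}
A series $h\in G_0$ equals $f_{(a,b)}$ if and only if there are $P,\widetilde Q\in G_+$ and $Q,\widetilde P\in G_-$ with
\begin{equation}\label{eq:RH}
f_1(xQ)=P\,h^a\,\widetilde P,\qquad f_2(yh^aP)=\widetilde Q\,h^b\,Q .
\end{equation}
\end{lem}

\begin{proof}
For $*\in\{+,0,-\}$ let $\mathcal G_*$ be the group of maps $(xg_1,yg_2)$ with $g_1,g_2\in G_*$. Put $\Psi_0=\theta_{(a,b),h}$. Pairs $\Psi_\pm\in\mathcal G_\pm$ correspond to quadruples $P,\widetilde Q,Q,\widetilde P$ through
\[ \Psi_-^{-1}=(xQ,\ y/\widetilde P),\qquad \Psi_+\circ\Psi_0=(xh^{-b}/\widetilde Q,\ yh^aP). \]
The equations \eqref{eq:RH} are the two components of $\theta_{(1,0),f_1}\circ\Psi_-^{-1}=\theta_{(0,1),f_2}^{-1}\circ\Psi_+\circ\Psi_0$. So they say that the left side of \eqref{eq:scat} equals $\Psi_+\circ\Psi_0\circ\Psi_-$.

Grouping the right side of \eqref{eq:scat} by slope gives such a factorization with $h=f_{(a,b)}$. The factorization is unique, because $\mathcal G_0\mathcal G_-$ is a group that meets $\mathcal G_+$ trivially and $\mathcal G_0\cap\mathcal G_-$ is trivial.
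\end{proof}

\subsection{A finite system of equations}

Let $f_1,f_2$ be as in \eqref{eq:f} with $\sigma_m,\tau_n\in\Bbbk^*$. We assume either that $\Bbbk=\CC$ and the exponents are complex, or that $\Bbbk$ is algebraically closed and the exponents are positive integers. Write $h=f_{(a,b)}$.

Take disjoint index sets $J=\bigsqcup_mJ_m$ and $I=\bigsqcup_nI_n$ with $|J_m|=b$ and $|I_n|=a$. For $j\in J_m$ write $\sigma_j=\sigma_m$ and $\mu_j=\mu_m$. For $i\in I_n$ write $\tau_i=\tau_n$ and $\nu_i=\nu_n$. Thus
\[ \sum_{j\in J}\mu_j=\mu b,\qquad\sum_{i\in I}\nu_i=\nu a. \]
Put $t=\eps^{2ab}$, and let $K$ be an algebraic closure of $\Bbbk(\!(\eps)\!)$.

\begin{prop}\label{prop:roots}
There are $u_j,v_i\in K$, each of order $1$ in $\eps$, such that
\begin{align}
u_j^b&=-\sigma_j\,\eps^b\prod_{i\in I}(1-u_jv_i)^{\nu_i},\label{eq:u}\\
v_i^a&=-\tau_i\,\eps^ah^a\prod_{j\in J}(1-u_jv_i)^{\mu_j},\label{eq:v}\\
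h^{-ab}&=\prod_{i\in I,\,j\in J}(1-u_jv_i)^{\mu_j\nu_i}.\label{eq:h}
\end{align}
If $\Bbbk=\CC$, then $u_j,v_i\in\eps\,\CC\ps\eps$.
\end{prop}

\begin{proof}
Take $P,Q$ from Lemma \ref{lem:ray}, and factor in $G_+\times G_0\times G_-$:
\begin{equation}\label{eq:linear}
1+\sigma_mxQ=P_m\,h_m\,\widetilde P_m,\qquad 1+\tau_nyh^aP=\widetilde Q_n\,h'_n\,Q_n .
\end{equation}
Comparison with \eqref{eq:RH} gives
\[ P=\prod P_m^{\mu_m},\qquad Q=\prod Q_n^{\nu_n},\qquad h^a=\prod h_m^{\mu_m},\qquad h^b=\prod (h'_n)^{\nu_n}. \]
The series $P_m=(1+\sigma_mxQ)/(h_m\widetilde P_m)$ has weights at most $b$, and its part of weight $b$ is $\sigma_mx/h_m$. At $y=0$ it equals $1+\sigma_mx$.

Substitute $x=\eps^bz^b$ and $y=\eps^az^{-a}$. A monomial $x^ky^l$ of weight $e$ becomes $\eps^{2al}(\eps z)^e$. Hence $P_m$ becomes a polynomial of degree $b$ in the variable $\eps z$ with coefficients in $\Bbbk\ps\eps$. Its constant term is $1$, and reducing its coefficients modulo $\eps$ gives $1+\sigma_m(\eps z)^b$. In the same way $Q_n$ becomes a polynomial of degree $a$ in $\eps/z$ that reduces to $1+\tau_n(\eps/z)^a$. So
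\[ P_m=\prod_{j\in J_m}(1-u_jz),\qquad Q_n=\prod_{i\in I_n}(1-v_i/z) \]
with $u_j,v_i$ of order $1$. Over $\CC$ these are power series in $\eps$, by Hensel's lemma.

After division by $z^b$, the first identity in \eqref{eq:linear} holds in $\Bbbk[z^{-1}]\ps\eps$. We may therefore put $z^{-1}=u_j$, which gives \eqref{eq:u}. Multiplying the second identity by $z^a$ and putting $z=v_i$ gives \eqref{eq:v}.

The top coefficient of $P_m$ is $\prod_{j\in J_m}(-u_j)=\sigma_m\eps^b/h_m$. Raise this to the power $b$ and insert \eqref{eq:u}. Since $b^2+b$ is even, we get
\[ h_m^{-b}=\prod_{j\in J_m}\prod_{i\in I}(1-u_jv_i)^{\nu_i}. \]
Together with $h^a=\prod h_m^{\mu_m}$ this gives \eqref{eq:h}.
\end{proof}

\begin{ex}
For the ray $(1,1)$ of $\mathfrak D^{\mu,\nu}$ there is one $u$ and one $v$. With $e=uv$ we get
\[ h=(1-e)^{-\mu\nu},\qquad t=e(1-e)^{\mu\nu-\mu-\nu},\qquad th=e(1-e)^{-\mu-\nu}. \]
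This recovers $h=1+t$ for $\mathfrak D^{1,1}$ and $h=(1-t)^{-4}$ for $\mathfrak D^{2,2}$. For positive integers $\mu,\nu$, the pole $e=1$ of $th$ lies over $t=0$, $t=1$ or $t=\infty$ according as $q(1,1)$ is negative, zero or positive. The next section extends this observation to all rays and all $\sigma_m,\tau_n$.
\end{ex}

\section{The dense region}\label{S:dense}

In this section all exponents are positive real numbers. By an \emph{absolute value} we mean a non-archimedean one that is trivial on $\Bbbk$. It need not be related to the order in $\eps$. An absolute value extends to any field extension: use the Gauss norm on a transcendence basis, and then extend algebraically. We will prove the following statement and deduce Theorem \ref{thm:poly} from it.

\begin{thm}\label{thm:poles}
Suppose that the exponents are positive integers, or that $\Bbbk=\CC$ and they are positive rationals. If an absolute value on $\Bbbk(t,h)$ satisfies $|th^{ab}|>1$, then $\log|t|$ and $q(a,b)$ are both negative, both zero or both positive.
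\end{thm}

\subsection{Tropical solutions}

Write $s_+=\max(s,0)$.

\begin{dfn}\label{dfn:trop}
A \emph{tropical solution} consists of real numbers $\xi,\eta,r_i,s_j,g_{ij}$, for $i\in I$ and $j\in J$, such that
\[ -bs_j=\xi+\sum_i\nu_ig_{ij},\qquad ar_i=\eta+\sum_j\mu_jg_{ij},\qquad g_{ij}\le(r_i-s_j)_+, \]
with equality in the last condition whenever $r_i\neq s_j$. Its \emph{momentum} is
\[ w=a\xi+b\eta+\sum_{i,j}\mu_j\nu_ig_{ij}. \]
Its \emph{height function} on $\RR$ is
\[ \lambda(s)=a\xi+b\eta+a\sum_i\nu_i(r_i-s)_++b\sum_j\mu_j(s-s_j)_+ . \]
\end{dfn}

The defining conditions are closed, also when the exponents vary, and they are invariant under positive scaling.

\begin{prop}\label{prop:key}
If a tropical solution has $\lambda(s)>0$ for all $s\in\RR$, then
\[ q(a,b)=a^2b^2\,w\int_{-\infty}^\infty\frac{ds}{\lambda(s)^2}. \]
In particular, if $a\xi+b\eta>0$, then $w$ has the same sign as $q(a,b)$.
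\end{prop}

\begin{proof}
We have $\lambda=a\alpha+b\beta$ for the continuous piecewise linear functions
\[ \alpha(s)=\xi+bs+\sum_i\nu_i(r_i-s)_+,\qquad\beta(s)=\eta-as+\sum_j\mu_j(s-s_j)_+ . \]
We claim that $\alpha'\beta-\alpha\beta'=w$ away from the break points. The left side is constant between break points. Put $\delta_{ij}=(r_i-s_j)_+-g_{ij}$, which vanishes unless $r_i=s_j$. The equations of Definition \ref{dfn:trop} say that
\[ \alpha(s_j)=\sum_i\nu_i\delta_{ij},\qquad\beta(r_i)=\sum_j\mu_j\delta_{ij}. \]
Hence the jump of $\alpha'\beta-\alpha\beta'$ at a point $s$ is
\[ \sum_{i:\,r_i=s}\nu_i\,\beta(r_i)-\sum_{j:\,s_j=s}\mu_j\,\alpha(s_j)=\sum_{r_i=s_j=s}\mu_j\nu_i\delta_{ij}-\sum_{r_i=s_j=s}\mu_j\nu_i\delta_{ij}=0 . \]
For large $s$ we have $\alpha=\xi+bs$ and $\beta=\eta+(\mu b-a)s-\sum_j\mu_js_j$, so
\[ \alpha'\beta-\alpha\beta'=a\xi+b\eta-\sum_j\mu_j(bs_j+\xi)=w . \]
This proves the claim.

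It follows that $(\alpha/\lambda)'=bw/\lambda^2$. The function $\alpha/\lambda$ is continuous. It tends to $1/(\mu b)$ at $+\infty$ and to $(\nu a-b)/(\nu a^2)$ at $-\infty$. Therefore
\[ bw\int_{-\infty}^\infty\frac{ds}{\lambda^2}=\frac1{\mu b}-\frac1a+\frac b{\nu a^2}=\frac{q(a,b)}{a^2b}. \]
The last assertion holds because $\lambda\geq a\xi+b\eta$.
\end{proof}

\subsection{Rational exponents}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Extend the absolute value to $K$ and put
\begin{equation}\label{eq:trop}
s_j=-\log|u_j|,\qquad r_i=\log|v_i|,\qquad g_{ij}=\log|1-u_jv_i| .
\end{equation}
Also put $\xi=b\log|\eps|$ and $\eta=a\log|\eps h|$. Suitable powers of \eqref{eq:u}--\eqref{eq:h} are identities in $K$ with integer exponents, so we may apply $\log|\cdot|$ to them. By \eqref{eq:u}, \eqref{eq:v} and the ultrametric inequality we obtain a tropical solution. It has $a\xi+b\eta=\log|th^{ab}|>0$, and $w=\log|t|$ by \eqref{eq:h}. Now apply Proposition \ref{prop:key}.
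\end{proof}

\begin{cor}[Theorem \ref{thm:poly}(a),(b)]\label{cor:alg}
For exponents as in Theorem \ref{thm:poles}, the series $h$ is algebraic over $\Bbbk(t)$. If $q(a,b)\le0$, it is not a polynomial. If $q(a,b)<0$, no positive power of it is rational.
\end{cor}

\begin{proof}
If $t$ and $h$ were algebraically independent, we could prescribe $|t|$ and $|h|$ arbitrarily. This contradicts Theorem \ref{thm:poles}.

If $h$ is a polynomial, then the absolute value at $t=\infty$ has $|th^{ab}|\geq|t|>1$. So $q(a,b)>0$.

If $h^N$ is rational, then $(th^{ab})^N$ is a non-zero rational function vanishing at $t=0$. It has a pole at some other point of $\mathbb P^1$. The absolute value at that point, extended to $\Bbbk(t,h)$, has $|th^{ab}|>1$ and $|t|\ge1$. So $q(a,b)\geq0$.
\end{proof}

This applies to polynomials over any field, since they take the form \eqref{eq:f} over its algebraic closure.

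\subsection{Outside the dense region}

\begin{proof}[Proof of Theorem \ref{thm:poly}(c)]
Put all $\sigma_m=\tau_n=1$ in Proposition \ref{prop:pos}. We see that the factors involving $t^k$, counted with their exponents, number $c^{\mu,\nu}_{ka,kb}$. By Proposition \ref{prop:out}, the universal function $f_{(a,b)}$ is therefore a product of exactly $c_{a,b}^{\mu,\nu}$ factors $1+\sigma^{\mathbf P_1}\tau^{\mathbf P_2}t$. Each of them keeps degree $1$ when $\sigma_m,\tau_n$ are specialized to non-zero elements of a field. This proves (c). The last sentence of Theorem \ref{thm:poly} follows from (a)--(c) and Proposition \ref{prop:out}.
\end{proof}

\section{Irrational exponents}\label{S:irr}

Now let $\Bbbk=\CC$. An absolute value on $K$ need not respect irrational powers, so the proof of Theorem \ref{thm:poles} does not apply. We use the following theorem to turn \eqref{eq:u}--\eqref{eq:h} into algebraic relations.

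\begin{thm}[Ax \cite{Ax}]\label{thm:ax}
If $y_1,\dots,y_N\in\eps\,\CC\ps\eps$ are linearly independent over $\QQ$, then $\CC(\eps,y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N$ over $\CC(\eps)$.
\end{thm}

\subsection{Relations between logarithms}\label{S:logs}

Let the exponents be complex, and assume that
\begin{equation}\label{eq:finite}
h=\prod_l(1-\kappa_lt)^{\gamma_l}
\end{equation}
is a finite product, possibly empty, with distinct $\kappa_l\in\CC^*$ and with $\gamma_l\in\CC$.

Put $S=J\sqcup I$, $\zeta_j=u_j/\eps$ and $\zeta_i=v_i/\eps$. For a unit $F\in\CC\ps\eps$ write $[F]=\log(F/F(0))$. Let $E\subset\eps\,\CC\ps\eps$ be the $\QQ$-span of all
\[ [\zeta_p]\quad(p\in S),\qquad[1-u_jv_i],\qquad[1-\kappa_lt]. \]
Let $E_\CC=E\otimes_\QQ\CC$, and let $\Lambda$ be the kernel of the natural map $E_\CC\to\CC\ps\eps$. By Proposition \ref{prop:roots}, $\Lambda$ contains the following elements of $E_\CC$:
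\begin{align*}
\omega_j&=[\zeta_j]-\frac1b\sum_i\nu_i[1-u_jv_i]&&(j\in J),\\
\omega_i&=[\zeta_i]-\frac1a\sum_j\mu_j[1-u_jv_i]-\sum_l\gamma_l[1-\kappa_lt]&&(i\in I),\\
\omega&=\sum_{i,j}\mu_j\nu_i[1-u_jv_i]+ab\sum_l\gamma_l[1-\kappa_lt].
\end{align*}

Let $Z\subset\CC\times(\CC^*)^S$ be the Zariski closure of the formal arc $(\eps,\zeta(\eps))$. It is irreducible, with function field $L=\CC(\eps,\zeta_p:p\in S)$. Write $\dim Z=d+1$. Choose an irreducible component $Z_0$ of $Z\cap\{\eps=0\}$ through the point $o=(0,\zeta(0))$. It has dimension $d$. Let $M\subset\ZZ^S$ be the lattice of all $n$ such that the monomial $\zeta^n$ is constant on $Z_0$.

\begin{lem}\label{lem:ax}
The lattice $M$ has corank $d$. In $E_\CC$ we have $\omega=0$, and $\sum_pn_p\omega_p=0$ for all $n\in M$.
\end{lem}

\begin{proof}
Choose a $\QQ$-basis $y_1,\dots,y_N$ of $E$ among the given generators. Its exponentials lie in $L$, and its $\CC$-span in $\CC\ps\eps$ has dimension $N-\dim\Lambda$. Theorem \ref{thm:ax} gives $N\le d+N-\dim\Lambda$. So $\dim\Lambda\le d$.

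An integer relation among the generators of $E$ says that some $\zeta^n$, multiplied by a monomial in the $1-u_jv_i$ and $1-\kappa_lt$, is constant on $Z$. The latter functions equal $1$ on $Z_0$, so $n\in M$. Hence there is a well defined linear map
\[ \pi:E_\CC\longrightarrow\CC^S/(M\otimes\CC) \]
that sends $[\zeta_p]$ to the class of the $p$-th unit vector and kills the other generators.

Since $\pi(\omega_p)=\pi([\zeta_p])$, the restriction $\pi|_\Lambda$ is surjective. The dimension of the target is the corank of $M$. This is at least $d$, because $Z_0$ lies in a coset of the subgroup of $(\CC^*)^S$ annihilated by $M$. So the corank is $d$ and $\pi|_\Lambda$ is injective. The elements $\omega$ and $\sum n_p\omega_p$ lie in $\Lambda\cap\ker\pi$, hence vanish.
\end{proof}

\subsection{Positive real exponents}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose that $q(a,b)<0$ and that \eqref{eq:finite} holds. The series $[1-\kappa_lt]$ are linearly independent, so the imaginary part of the relation $\omega=0$ shows that all $\gamma_l$ are real.

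Choose an absolute value on $\CC(\eps)$ as follows. If some $\gamma_l$ is negative, take one lying over $t=1/\kappa_l$. Otherwise take the one at infinity. With $H=\sum_l\gamma_l\log|1-\kappa_lt|$ we have in both cases
\begin{equation}\label{eq:place}
\log|t|\geq0,\qquad\log|t|+abH>0 .
\end{equation}

We first solve the tropical equations with rational exponents. Let $\phi:\RR\to\QQ$ be $\QQ$-linear with $\phi(1)=1$, and put $\omega_p^\phi=(\mathrm{id}\otimes\phi)(\omega_p)\in E$. Choose $S'\subset S$ of size $d$ whose unit vectors form a basis of $\QQ^S/(M\otimes\QQ)$. For a suitable integer $N>0$ we have $N\omega_p^\phi=[F_p]$, where $F_p\in L$ is $\zeta_p^N$ times a monomial in the $1-u_jv_i$ and $1-\kappa_lt$.

The $d$ functions $F_p$ with $p\in S'$ restrict to $\zeta_p^N$ on $Z_0$. These restrictions are algebraically independent, since $\CC(Z_0)$ is algebraic over them and $\dim Z_0=d$. It follows that these $F_p$ are algebraically independent over $\CC(\eps)$. Indeed, a relation could be scaled to have coefficients in $\CC[\eps]$ not all divisible by $\eps$, and then restricted to $Z_0$.

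We can therefore extend the absolute value to $L$ with $|F_p|=1$ for $p\in S'$. The rule $[F]\mapsto\log|F|$ defines a linear form on $E$ that kills $\omega^\phi_p$ for $p\in S'$. By Lemma \ref{lem:ax} every $\omega_p^\phi$ is a rational combination of these, so the form kills them all. Its extension to $E\otimes\RR$ also kills $\omega$, since $\omega=0$. In the notation \eqref{eq:trop} this reads
\begin{equation}\label{eq:approx}
\begin{aligned}
-bs_j&=b\log|\eps|+\sum_i\phi(\nu_i)g_{ij},\\
ar_i&=a\log|\eps|+a\sum_l\phi(\gamma_l)\log|1-\kappa_lt|+\sum_j\phi(\mu_j)g_{ij},\\
-abH&=\sum_{i,j}\mu_j\nu_ig_{ij}.
\end{aligned}
\end{equation}
As before, $g_{ij}\le(r_i-s_j)_+$ with equality if $r_i\ne s_j$.

Now let $\phi$ run through a sequence converging to the identity on all $\mu_j,\nu_i,\gamma_l$. To get one, take a basis containing $1$ of the $\QQ$-span of $1$ and these numbers, and approximate its other elements by rationals. The absolute value on $\CC(\eps)$ stays fixed. After passing to a subsequence, either $g=(g_{ij})$ converges, or $\|g\|\to\infty$ and $g/\|g\|$ converges.

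In the first case $r_i$ and $s_j$ converge by \eqref{eq:approx}. The limit is a tropical solution for the original exponents, with $a\xi+b\eta=\log|t|+abH$ and $w=\log|t|$. By \eqref{eq:place} this contradicts Proposition \ref{prop:key}.

In the second case divide \eqref{eq:approx} by $\|g\|$. The limit is a tropical solution with $\xi=\eta=w=0$ and $g\neq0$. Its height function is non-negative, and by Proposition \ref{prop:key} it vanishes at some $s$. Then $r_i\le s\le s_j$ for all $i,j$, so all $g_{ij}\le0$. But $\sum\mu_j\nu_ig_{ij}=w=0$ now forces $g=0$, a contradiction.
\end{proof}

\subsection{Complex exponents}

We turn to $\mathfrak D^{\mu,\nu}$ with $\mu,\nu\in\CC$. Each product in \eqref{eq:f} has a single factor, so $P=P_1^\mu$ and $Q=Q_1^\nu$ in the proof of Proposition \ref{prop:roots}.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Suppose $\nu$ is an integer with $0\le\nu<b/a$. All weights of $xQ_1^\nu$ are at least $b-\nu a>0$. So $f_1(xQ)\in G_+$ and $h=1$. If $\mu$ is an integer with $0\le\mu<a/b$, then similarly $f_2(yh^aP)\in G_-$ and $h=1$.

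Conversely, suppose that $h=1$ and that \eqref{eq:lines} fails. Then $c_{1,1}^{\mu,\nu}=\mu\nu\neq0$, so $a\neq b$. We use \S\ref{S:logs} with the empty product. Near $o\in\CC\times(\CC^*)^S$ put $u_j=\eps\zeta_j$ and $v_i=\eps\zeta_i$, and define holomorphic functions
\[ \rho_j=\sum_{i\in I}\log(1-u_jv_i),\qquad\rho_i=\sum_{j\in J}\log(1-u_jv_i),\qquad\ell_p=\log\frac{\zeta_p}{\zeta_p(0)}-e_p\rho_p . \]
Here $e_j=\nu/b$ for $j\in J$ and $e_i=\mu/a$ for $i\in I$. Since $\rho_p$ is divisible by $\eps^2$, the functions $\eps,\ell_p$ are local coordinates at $o$. By \eqref{eq:u} and \eqref{eq:v} our arc is the axis $\{\ell_p=0\text{ for all }p\}$. In particular it converges.

\emph{Step 1: the vector $(\rho_p)$ lies in $M\otimes\CC$ along the arc.}
An integer relation among the generators of $E$ is the logarithm of an algebraic identity, so it holds on the analytic germ $(Z,o)$. Hence every relation in $E_\CC$ holds there. By Lemma \ref{lem:ax}, the germ $(Z,o)$ is contained in the smooth germ
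\[ V=\Bigl\{\textstyle\sum_pn_p\ell_p=0\ \text{ for all }n\in M\Bigr\}. \]
Both have dimension $d+1$, so they are equal. As $\omega=0$ and $\mu\nu\neq0$, the function $\sum_{j\in J}\rho_j$ vanishes on $V$. Now the function
\[ W=-\sum_{i,j}\operatorname{Li}_2(u_jv_i)-\frac12\sum_{p\in S}e_p\rho_p^2 \]
satisfies
\[ dW=2\Bigl(\sum_{j\in J}\rho_j\Bigr)\frac{d\eps}\eps+\sum_{p\in S}\rho_p\,d\ell_p . \]
So $W|_V$ is independent of $\eps$ in the coordinates $\eps,\ell_p$. It vanishes at $\eps=0$, hence everywhere on $V$. Thus $\sum\rho_p\,d\ell_p$ restricts to zero on $V$, which is the claim.

\emph{Step 2: a Hermitian identity.}
Since $(\mu,\nu)\notin\QQ^2$, there is a $\QQ$-linear map $\psi:\CC\to\QQ$ with $\psi(1)=0$ and $(\psi(\mu),\psi(\nu))\neq(0,0)$. Applying $\mathrm{id}\otimes\psi$ to $\sum n_p\omega_p=0$ gives
\[ \sum_pn_p\,\psi(e_p)\,\rho_p=0 \]
along the arc, for all $n\in M$ and hence for all $n\in M\otimes\CC$. This space is stable under complex conjugation. By Step 1 we may therefore take $n_p=\overline{\rho_p}$ at each point of the arc. With the ordinary complex modulus we get
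\begin{equation}\label{eq:herm}
\frac{\psi(\nu)}b\sum_{j\in J}|\rho_j|^2+\frac{\psi(\mu)}a\sum_{i\in I}|\rho_i|^2=0 .
\end{equation}

\emph{Step 3: orders of vanishing.}
We have $1+yP\equiv1+y(1+x)^\mu$ modulo $y^2$. So \eqref{eq:linear} gives
\[ Q_1\equiv1+y\sum_{k=0}^{k_0}\binom\mu kx^k\pmod{y^2\,\CC[x]\ps y},\qquad k_0=\lceil a/b\rceil-1 . \]
On the arc, $e^{\rho_j}$ is the value of $Q_1$ at $z=1/u_j$. There $x=\zeta_j^{-b}=-1+O(\eps)$ and $y=\eps^{2a}\zeta_j^a$. Moreover
\[ \sum_{k=0}^{k_0}(-1)^k\binom\mu k=(-1)^{k_0}\binom{\mu-1}{k_0}\neq0, \]
because \eqref{eq:lines} fails. So every $\rho_j$ with $j\in J$ has order exactly $2a$ in $\eps$. The same argument with $P_1$ at $z=v_i$ shows that every $\rho_i$ with $i\in I$ has order exactly $2b$. As $a\ne b$, equation \eqref{eq:herm} forces $\psi(\mu)=\psi(\nu)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
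The common zero set is algebraic. By Theorem \ref{thm:complex} it contains the lines \eqref{eq:lines}, and its other points are rational. Its remaining irreducible components are thus countable, hence points. The last assertion follows from Theorem \ref{thm:real}.
\end{proof}

\subsection{Diagrams with an empty cone}

The following family shows that Theorem \ref{thm:complex} does not extend to all non-integral pairs, and that Theorem \ref{thm:poly} does not extend to all power series.

\begin{prop}\label{prop:hole}
Let $n\geq1$ be an integer, $\mu=\frac n{n+1}$ and $\nu=-n$. Then $f_{(a,b)}^{\mu,\nu}=1$ whenever $1<\frac ba<1+\frac1n$.
\end{prop}

\begin{proof}
The monomials $x$ and $xy$ have positive weight, and $y(xy)^k$ has negative weight for $0\le k\le n$. Put $e=1-xy$ and
\[ P_1=e^n+x\in G_+,\qquad Q_1=1+ye^n=e+yP_1\in G_-,\qquad R=P_1^{1/(n+1)}. \]
We verify \eqref{eq:RH} with $h=1$, $P=P_1^\mu=R^n$ and $Q=Q_1^{-n}$. First,
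\[ 1+xQ=Q\,(P_1+Q_1^n-e^n)=P_1\cdot Q\,\Bigl(1+y\sum_{k=0}^{n-1}Q_1^ke^{n-1-k}\Bigr)\in P_1G_- , \]
so $f_1(xQ)\in PG_-$. Next put $\Sigma=\sum_{k=0}^{n-1}R^ke^{n-1-k}$. From $x=R^{n+1}-e^n$ and $xy=1-e$ we get
\[ x(1+yP)=(R-e)(R^n+\Sigma),\qquad 1+yP-Q_1=y(R-e)\Sigma . \]
Hence
\[ \frac{Q_1}{1+yP}=1-\frac{xy\,\Sigma}{R^n+\Sigma}\in G_+ , \]
so $f_2(yP)\in G_+Q$. Lemma \ref{lem:ray} gives $f^{\mu,\nu}_{(a,b)}=1$.
\end{proof}

\section{Applications to curves and quivers}\label{S:app}

\subsection{Weighted sums of Gromov--Witten invariants}

Let $\mu,\nu$ be positive integers, and take $f_1,f_2$ as in Proposition \ref{prop:pos}. By \cite[Theorem 5.4]{GPS},
\[ \log f_{(a,b)}=\sum_{k>0}kN_k(\sigma,\tau)\,t^k,\qquad N_k(\sigma,\tau)=\sum_{\mathbf P_1,\mathbf P_2}N_{ka,kb}[\mathbf P_1,\mathbf P_2]\,\sigma^{\mathbf P_1}\tau^{\mathbf P_2}. \]
Here $\mathbf P_1,\mathbf P_2$ are ordered partitions of $ka,kb$ of lengths $\mu,\nu$, with zeros allowed. The numbers $N_{ka,kb}[\mathbf P_1,\mathbf P_2]$ are relative Gromov--Witten invariants of a weighted projective plane blown up in $\mu+\nu$ boundary points.

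\begin{cor}
Suppose $q(a,b)\le0$. There is $k_1$, depending only on $a,b,\mu,\nu$, such that $N_1,\dots,N_{k_1}$ have no common zero in $(\CC^*)^{\mu+\nu}$. At each point of $(\CC^*)^{\mu+\nu}$, the set of $k$ with $N_k\neq0$ is infinite and has bounded gaps.
\end{cor}

\begin{proof}
By Theorem \ref{thm:poly} the $N_k$ have no common zero in the torus. By Hilbert's basis theorem finitely many of them already have none.

At a given point, $h=f_{(a,b)}$ is algebraic and non-constant by Corollary \ref{cor:alg}. So $th'/h=\sum k^2N_kt^k$ is algebraic and is not a polynomial. The coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients \cite{Sta}. For large $k$, a run of zeros as long as the order of the recurrence would force all later coefficients to vanish. So the gaps are bounded.
\end{proof}

\subsection{Euler characteristics modulo a prime}

Let $\chi_k$ be the Euler characteristic of the moduli space of back framed $(1,0)$-stable representations of the $m$-Kronecker quiver with dimension vector $(ka,kb)$, in the terminology of \cite{GP}. Reineke's theorem \cite{Rei}, \cite[Theorem 1]{GP} states that
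\[ \bigl(f_{(a,b)}^{m,m}\bigr)^a=\Bigl(1+\sum_{k>0}\chi_kt^k\Bigr)^m . \]

\begin{cor}
Suppose $a^2+b^2<mab$, and let $p$ be any prime. Then the sequence $(\chi_k\bmod p)$ is not eventually periodic. In particular, infinitely many $\chi_k$ are prime to $p$.
\end{cor}

\begin{proof}
Otherwise $(f_{(a,b)}^{m,m})^a$ would be rational over $\mathbb F_p$, contrary to Theorem \ref{thm:poly}(a).
\end{proof}

\end{document}
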